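# Lifetime scaling of self-gravitating oscillons and the origin of its fine structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a self-gravitating scalar with a double well potential show that the lifetime of a finely tuned oscillon follows a logarithmic law with a periodic modulation. We prove this behavior from the spherically symmetric Einstein-scalar equations, for small oscillons at every sufficiently weak gravitational coupling. The law holds down to detunings that are exponentially small in an inverse power of the amplitude. Gravity gives the critical oscillon an infinite, hydrogen-like series of internal modes. Each mode modulates both the critical solution and the lifetime, and the two periods obey an exact relation. In flat space the logarithmic law remains, but no persistent modulation occurs at the same order.

## I. Introduction

Near the threshold between two outcomes, a nonlinear field theory often forgets most of its initial data. In type I gravitational collapse, a tuned solution lingers near an unstable state for a time that grows logarithmically with the tuning [1]. The same happens without gravity for a real scalar with potential

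$$V(\Phi)=\frac{\lambda}{4}(\Phi^2-\sigma^2)^2 .$$

This theory has localized, long-lived pulsating solutions called oscillons [2]. Honda and Choptuik [3] found numerically that their lifetime obeys

$$\tau\simeq-\gamma\ln|p-p_*|+C \tag{1}$$

when a parameter $p$ of the data approaches a special value $p_*$. They interpreted $1/\gamma$ as the growth rate of one unstable mode. Fodor et al. [4] found that the tuned states radiate weakly and carry a decaying modulation.

Ikeda, Yoo and Cardoso [5] coupled the model to gravity. In their simulations Eq. (1) survives, with two additions. The amplitude of the critical solution oscillates with a long period $\mathcal T$, and $\tau$ oscillates around Eq. (1) as a function of $\ln|p-p_*|$. They fitted the second effect by a cosine of unit frequency and noted that the two periods roughly agree. To our knowledge, neither Eq. (1) nor its modulation has been proved for this field theory.

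We prove both for small oscillons at weak coupling. We also show that there are infinitely many modulation periods $\mathcal T_n$, and that the corresponding frequencies in $\ln|p-p_*|$ are $2\pi\gamma/\mathcal T_n$.

Several ingredients are known. Formal small-amplitude expansions are described in Ref. [6], and the unstable branch of the Newtonian equation in Ref. [7]. Hawley and Choptuik [8] numerically identified oscillations of critical boson stars with stable modes. Normal modes of Newtonian solitons were computed in Ref. [9], where the role of the Coulomb tail was noted. Our treatment of the unstable direction follows work on the cubic Schrödinger equation [10,11].

Section II sets up the problem, Sec. III states and proves the theorems, and Sec. IV discusses their scope. Two lemmas are proved in the appendices. We set the speed of light and the scalar mass $m=\sqrt{2\lambda}\,\sigma$ to one.

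## II. Setting and formulation

### A. Einstein-scalar system

We consider $G_{\mu\nu}=8\pi G\,T_{\mu\nu}$ and $\Box\Phi=V'(\Phi)$, with metric

$$-e^{-2\delta}\Big(1-\frac{2GM}{r}\Big)dt^2+\Big(1-\frac{2GM}{r}\Big)^{-1}dr^2+r^2(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2).$$

Here $\delta\to0$ at infinity, and $M(t,r)$ is the Kodama mass. Introduce a small amplitude $\epsilon$ and put

$$\Phi=\sigma(1+\beta\epsilon U),\qquad \beta=\sqrt{2/3},\qquad y=\epsilon r,\qquad \mu=\frac{8\pi G\sigma^2}{3\epsilon^2}.$$

We keep $\mu\ge0$ fixed. For $\mu>0$, each small coupling $G\sigma^2$ thus determines a small $\epsilon$. Flat space is $\mu=0$.

Let $c=e^{-\delta}(1-2GM/r)$, and let $\nabla$ act on radial functions of $y$ in $\mathbb R^3$. The field equations are

$$\begin{aligned}
U_t&=cP,\\
P_t&=\epsilon^2\nabla\!\cdot(c\nabla U)-e^{-\delta}\big(U+\tfrac32\beta\epsilon U^2+\tfrac12\beta^2\epsilon^2U^3\big),\\
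\delta&=\mu\epsilon^2\int_y^\infty(P^2+\epsilon^2U_y^2)\,y'dy',\\
c&=\frac1y\int_0^y e^{-\delta}\big[1-\mu\epsilon^2y'^2U^2(1+\tfrac12\beta\epsilon U)^2\big]dy'.
\end{aligned}\tag{2}$$

As usual, the remaining Einstein equations follow from these and regularity at the center.

### B. Envelope equation

Define

$$\omega=1-\tfrac12\epsilon^2,\quad s=(1-\omega)t,\quad \Lambda=(1-\epsilon^2\nabla^2)^{1/2},\quad \psi=e^{i\omega t}(\Lambda U+iP).$$

We will compare Eqs. (2) with the Gross–Pitaevskii–Poisson equation

$$i\psi_s=-\nabla^2\psi+\psi-|\psi|^2\psi-\mu\,\mathcal G(|\psi|^2)\psi,\qquad \mathcal G=(-\nabla^2)^{-1}. \tag{3}$$

Let $X_\rho$ be the space of radial functions with norm $\|f\|_\rho=\|e^{\rho|k|}(1+k^2)\hat f\|_{L^2}$, so that $X_0=H^2$. We identify $\psi_1+i\psi_2$ with the pair $(\psi_1,\psi_2)$. Holomorphic dependence refers to letting both components be complex.

**Lemma 1.** *Given $K>0$, there are $h,C>0$ with the following property for small $\epsilon$. Let $\nu=\epsilon^{1/3}\le\rho\le1$, and prescribe $\psi$ at any instant with $\|\psi\|_\rho\le K$. Then Eqs. (2) have a solution for a further interval $h$ of $s$, holomorphic in the data. On this interval it differs from the solution of Eq. (3) with the same data by at most $C\epsilon^{2/3}$ in $X_{\rho-\nu}$.*

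The proof is in Appendix A.

### C. The critical profile

Let $Q>0$ be a stationary radial $H^2$ solution of Eq. (3). With $\psi=Q+w$, Eq. (3) becomes $w_s=\mathcal Aw+\mathcal N(w)$. Here $\mathcal N$ contains quadratic and cubic terms, and

$$\mathcal A(w_1,w_2)=(L_-w_2,\,-L_+w_1),$$

$$L_-=-\nabla^2+1-Q^2-\mu\mathcal G(Q^2),\qquad L_+=L_--2Q^2-2\mu\,Q\,\mathcal G(Q\,\cdot\,).$$

The linear flow conserves $E(w)=\langle L_+w_1,w_1\rangle+\langle L_-w_2,w_2\rangle$. The unstable branch is selected by the following condition.

**(H)** On radial functions, $L_+$ is invertible, has exactly one negative eigenvalue, and satisfies $\langle L_+^{-1}Q,Q\rangle>0$.

**Lemma 2.** *There is $\mu_0>0$ such that a profile satisfying (H) exists for every $0\le\mu<\mu_0$. Whenever (H) holds, so do the following statements.*

*(a) $\mathcal A$ has eigenvalues $\pm\alpha$, with $\alpha>0$ and eigenfunctions $\xi_\pm=f_0\pm ig_0$. There is an invariant splitting*

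$$H^1_{\rm rad}=\mathrm{span}\{\xi_+,\xi_-,iQ,L_+^{-1}Q\}\oplus\mathcal Y .$$

*On $\mathcal Y$, the form $E$ is equivalent to the squared $H^1$ norm, and $\mathcal A$ is skew-adjoint for $E$ and boundedly invertible. We write $\pi_+w$ for the coefficient of $\xi_+$ and put $\Pi=1-\xi_+\pi_+$.*

*(b) For some $\rho_*>0$, the space $X_{\rho_*}$ contains $Q$, $\xi_\pm$, $L_+^{-1}Q$ and all eigenfunctions with eigenvalue in $i(-1,1)$. For $\rho\le\rho_*$, $s\ge0$ and $\rho s\le1$,*

$$\|e^{s\mathcal A}|_{\mathcal Y}\|_\rho\le C,\qquad\|e^{s\mathcal A}\Pi\|_\rho\le C(1+s),\qquad\|e^{s\mathcal A}\|_\rho\le Ce^{\alpha s}. \tag{4}$$

*(c) Equation (3) has solutions $Q+W_\pm$ with $W_\pm(s)=\pm e^{\alpha s}\xi_++O(e^{2\alpha s})$ as $s\to-\infty$. They are real analytic in $s$. Up to any time before the end of their existence in $H^2$, they are bounded in some $X_\rho$ with $\rho>0$.*

The proof is in Appendix B. We assume (H) from now on, so all results are unconditional for $\mu<\mu_0$.

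### D. Definitions of the mass and lifetime

Fix $y_0>0$ and put $r_0=y_0/\epsilon$. For $\psi$ bounded in $H^2$, the Hamiltonian constraint gives

$$M(t,r_0)=\frac{\sigma^2}{3\epsilon}\big[I(\psi)+O(\epsilon)\big],\qquad I(\psi)=\int_{y<y_0}|\psi|^2d^3y. \tag{5}$$

Fix thresholds $0<\theta_1<1<\theta_2\le\infty$. The *lifetime* $\tau$ is the first time at which $M(t,r_0)/M(0,r_0)$ leaves $(\theta_1,\theta_2)$. Reference [5] uses $\theta_1=0.01$ and $\theta_2=\infty$.

Let $\kappa_\pm(s)=I(Q+W_\pm(s))/I(Q)$, and let $s_\pm$ be the first time at which $\kappa_\pm$ leaves the same interval. We call this exit *regular* if it occurs while $W_\pm$ exists and $\kappa_\pm'(s_\pm)\ne0$. Section III C shows that regular exits exist and are generic.

### E. Initial data

We take

$$\psi(0)=Q+a\,v+p\,\zeta. \tag{6}$$

Here $v\in\mathcal Y$ and $\zeta$ are arbitrary fixed functions in some $X_\rho$ with $\rho>0$, subject to $\pi_+\zeta=1$. The number $a$ is the size of the excitation, and $p$ is the tuning parameter. The metric follows from Eqs. (2). These data are smooth and asymptotically flat, with finite mass. They are momentarily static if $v$ and $\zeta$ are real.

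## III. Results

### A. Internal modes of the critical oscillon

**Theorem 1.** *Let $\mu>0$ and $q=\mu\int_0^\infty Q^2y^2dy$. The spectrum of $-i\mathcal A|_{\mathcal Y}$ in $(0,1)$ is an infinite sequence of eigenvalues $\Omega_1\le\Omega_2\le\cdots$, and*

$$1-\Omega_n=\frac{q^2}{4n^2}\,(1+o(1))\qquad(n\to\infty). \tag{7}$$

*Proof.* Write elements of the complexified space as $\phi=(f,ig)$. On $\mathcal Y$ we have $E(i\mathcal A^{-1}\phi,\phi)=2\,\mathrm{Re}\langle f,g\rangle$. Hence the dimension $n(\Omega)$ of the spectral subspace for $(0,\Omega)$ equals the number of negative directions of $E-2\Omega\,\mathrm{Re}\langle f,g\rangle$ on $\mathcal Y$. Removing the restriction to $\mathcal Y$ changes this number by at most four.

With $u_\pm=(f\pm g)/\sqrt2$, the form is

$$\sum_\pm\big\langle(-\nabla^2+1\mp\Omega-q/y)u_\pm,u_\pm\big\rangle+\mathcal R .$$

Since $Q\le Ce^{-3y/4}$, we have

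$$|\mathcal R|\le C\int y^{-1}e^{-y/2}\big(|u_+|^2+|u_-|^2\big)\,d^3y .$$

For the nonlocal term this uses $\langle Qf,\mathcal G(Qf)\rangle\le C\|Qf\|_{L^{6/5}}^2\le C\int Q|f|^2$.

Fix $0<\theta<1$. By Bargmann's bound, $-\theta\nabla^2-Cy^{-1}e^{-y/2}$ has finitely many negative eigenvalues. Thus $|\mathcal R|\le\theta\sum_\pm\|\nabla u_\pm\|^2$ on a subspace of finite codimension that is independent of $\Omega$.

The radial levels of $-(1\pm\theta)\nabla^2-q/y$ are $-q^2/[4(1\pm\theta)n^2]$. The $u_-$ block therefore contributes a bounded number of negative directions, and

$$\frac{q}{2\sqrt{(1+\theta)(1-\Omega)}}-C_\theta\le n(\Omega)\le\frac{q}{2\sqrt{(1-\theta)(1-\Omega)}}+C_\theta .$$

Let $\Omega\to1$ and then $\theta\to0$. ∎

The eigenfunctions can be chosen as $\phi_n=(f_n,ig_n)$, with real $f_n,g_n\neq0$ satisfying $L_+f_n=\Omega_ng_n$ and $L_-g_n=\Omega_nf_n$. Then $f_n\in\mathcal Y$ and

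$$e^{s\mathcal A}f_n=f_n\cos\Omega_ns-ig_n\sin\Omega_ns. \tag{8}$$

### B. The lifetime of oscillons

**Theorem 2.** *Fix $\mu,v,\zeta,y_0,\theta_1,\theta_2$. There are $T_0,\Delta_0,C>0$ with the following property. If $S\ge T_0$ and*

$$\Delta:=S^4(a^2+\epsilon^{2/3})\le\Delta_0,$$

*then there is a real $p_*=p_*(\epsilon,a,S)$ for which the solutions of the Einstein-scalar system with data (6) behave as follows.*

*(i) For $p=p_*$, the solution is smooth and horizon-free on $0\le s\le S$, and*

$$\|\psi(s)-Q-a\,e^{s\mathcal A}v\|_{H^2}\le C\Delta/S^2. \tag{9}$$

*(ii) Let $p=p_*\pm e^{-\alpha T}$ with $T_0\le T\le S$, and let the exit of $W_\pm$ be regular. Then*

$$\big|(1-\omega)\tau-T-s_\pm-aF_\pm(T)\big|\le C\big(\Delta+e^{-\alpha T/2}\big), \tag{10}$$

$$F_\pm(T)=C_\pm+\ell_\pm\big(e^{T\mathcal A}v\big). \tag{11}$$

*The bounded linear functional $\ell_\pm$ on $\mathcal Y$ depends only on the profile, $y_0$ and the thresholds. The constant $C_\pm$ also depends on $v$ and $\zeta$. Neither depends on $\epsilon$, $a$ or $S$.*

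*Proof.* We write $W,\kappa,s_e$ for $W_\pm,\kappa_\pm,s_\pm$, and put $\eta=\pm e^{-\alpha T}$.

**Step 1: discretization.** Choose $K$ so large that the ball in Lemma 1 contains $Q+W(s)$, with a margin of 2, up to a time slightly beyond $s_e$. Do this for each regular exit. Decrease $h$ so that this extra time exceeds $2h$. Put

$$s_j=jh,\qquad N=\lceil2S/h\rceil,\qquad\rho_j=(N+1-j)\nu .$$

Since $\nu S^2\le\Delta^{1/2}$, both $\rho_0$ and $\rho_0s_N$ are small. Hence Eq. (4) holds in every $X_{\rho_j}$ for $s\le s_N$. Quantities with index $j$ are measured in $X_{\rho_j}$.

By Lemma 1, $w_j=\psi(s_j)-Q$ satisfies

$$w_{j+1}=\Psi(w_j)+z\,\mathcal E_j(w_j) \tag{12}$$

with $z=1$. Here $\Psi(w)=e^{h\mathcal A}w+O(\|w\|^2)$ is the flow of Eq. (3) over one step. The map $\mathcal E_j$ is holomorphic from a ball in $X_{\rho_j}$ into $X_{\rho_{j+1}}$ and is $O(\epsilon^{2/3})$. By Cauchy's estimate, so is its derivative on a slightly smaller ball.

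We study Eq. (12) for complex $(a,z)$ in the polydisc

$$|a|\le c_1S^{-2},\qquad|z|\le c_1S^{-4}\epsilon^{-2/3}, \tag{13}$$

where $c_1$ is a small constant. Between steps we define $w(s)$ by the flow of Eq. (3). For $z=1$ this differs from the true solution by $O(\epsilon^{2/3})$.

**Step 2: the threshold.** Put $n_i=\Psi(w_i)-e^{h\mathcal A}w_i+z\mathcal E_i(w_i)$. Equations (6) and (12), together with the condition $\pi_+w_N=0$, are equivalent to

$$p=-\sum_{i<N}e^{-\alpha s_{i+1}}\pi_+n_i,$$

$$w_j=e^{s_j\mathcal A}(av+p\Pi\zeta)+\sum_{i<j}e^{(s_j-s_{i+1})\mathcal A}\Pi n_i-\xi_+\sum_{j\le i<N}e^{\alpha(s_j-s_{i+1})}\pi_+n_i .$$

Insert the first equation into the second. On sequences bounded by $R$, Eq. (4) bounds the resulting right side by

$$C|a|+CS^2\big(R^2+|z|\epsilon^{2/3}\big),$$

and its Lipschitz constant by $CS^2(R+|z|\epsilon^{2/3})$. It is therefore a contraction for $R=C'c_1S^{-2}$, with $C'$ large and then $c_1$ small.

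We obtain a trajectory $w_j^*=O(S^{-2})$ and a value $p_*(a,z)$. Both are holomorphic on (13) and real for real parameters. At $(a,z)=(0,0)$ they vanish, with $\partial_ap_*=0$ and $\partial_aw_j^*=e^{s_j\mathcal A}v$. The $p_*$ of the theorem is $p_*(a,1)$.

**Step 3: detuned solutions.** Take $p=p_*(a,z)+\eta$, and write

$$w_j=w_j^*+W(s_j-T)+\eta\,e^{s_j\mathcal A}\Pi\zeta+r_j,\qquad \varrho_j=e^{\alpha(s_j-T)} .$$

Then $r_0=O(\eta^2)$. We use

$$\Psi(w^*+d)-\Psi(w^*)-\Psi(d)=O(\|w^*\|\,\|d\|).$$

As long as $\|r_j\|\le\varrho_j$ and the solution stays in the ball, this gives

$$\|r_{j+1}-e^{h\mathcal A}r_j\|\le C\varrho_j\big[\|r_j\|+|\eta|(1+s_j)+S^{-2}\big].$$

The sum of the $\varrho_j$ over $s_j\le T+s_e+2h$ is bounded. The last bound in Eq. (4) and the discrete Gronwall inequality now yield

$$\|r_j\|\le C\varrho_j\big(T^2e^{-\alpha T}+T/S^2\big).$$

For large $T_0$ this closes the induction. Thus $w(s)$ is holomorphic and uniformly bounded on (13) for $s\le T+s_e+h$.

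At $(0,0)$ the $S^{-2}$ term is absent. The corresponding solution $w^0$ of Eq. (3) satisfies

$$w^0(s)=W(s-T)+\eta\,e^{s\mathcal A}\Pi\zeta+O\big(T^2e^{-\alpha T}e^{\alpha(s-T)}\big). \tag{14}$$

**Step 4: expansion in the parameters.** For small $\Delta_0$, the point $(a,1)$ lies in the polydisc with half the radii of (13). If a holomorphic function $\mathcal F$ is bounded by $B$ on (13), Cauchy's estimates give

$$\mathcal F(a,1)=\mathcal F(0,0)+a\,\partial_a\mathcal F(0,0)+O(B\Delta).$$

Applied to $w^*$, this proves Eq. (9). There is no horizon, since $ce^\delta=1+O(\epsilon^2)$ by Appendix A. This proves (i).

Applied to the detuned solution, it gives

$$w=w^0+aV+O(\Delta)\quad\text{in }H^2,$$

where $V_s=[\mathcal A+D\mathcal N(w^0)]V$ and $V(0)=v$. Since $D\mathcal N(w^0)=O(e^{\alpha(s-T)})$, Gronwall's inequality gives

$$V(s)=e^{s\mathcal A}v+O\big(Te^{\alpha(s-T)}\big). \tag{15}$$

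**Step 5: the exit time.** By Eq. (5),

$$\frac{M(t,r_0)}{M(0,r_0)}=\kappa(s-T)+aJ(s)+O(\Delta+e^{-\alpha T/2}),$$

$$J(s)=\frac{DI(Q+W(s-T))\,V(s)-\kappa(s-T)\,DI(Q)\,v}{I(Q)} .$$

Both $J$ and $J'$ are $O(S)$, because $W$ and $V$ are controlled in $H^2$. Also $|a|S$ is small and $a^2S^2\le\Delta$.

Until a fixed short time before $s_e$, the function $\kappa$ stays a positive distance from the thresholds. Near $s_e$ it is strictly monotone, with nonzero slope. The first exit therefore occurs at

$$s=T+s_e-a\,\frac{J(T+s_e)}{\kappa'(s_e)}+O(\Delta+e^{-\alpha T/2}).$$

Up to a constant, the coefficient of $a$ is $\Gamma_eV(T+s_e)$, where

$$\Gamma_e=-\frac{DI(Q+W(s_e))}{I(Q)\,\kappa'(s_e)}. \tag{16}$$

**Step 6: the form of the modulation.** Put $\mathcal B(s)=D\mathcal N(W(s))=e^{\alpha s}\mathcal B_1+O(e^{2\alpha s})$. For $s\le s_e$, let the functional $\Gamma(s)$ on $H^1$ solve the adjoint equation

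$$\Gamma(s)=\Gamma_e\,e^{(s_e-s)\mathcal A}+\int_s^{s_e}\Gamma(s')\mathcal B(s')\,e^{(s'-s)\mathcal A}ds'. \tag{17}$$

Its pairing with any solution of the equation linearized about $W$ is constant.

Gronwall's inequality gives $\Gamma=O(e^{-\alpha s})$, so $\Gamma\mathcal B$ is bounded. Apply Eq. (17) separately to $\xi_+$ and to the range of $\Pi$. For some constant $k$ and $\chi=k\pi_+\mathcal B_1$, we get

$$\Gamma(s)=ke^{-\alpha s}\pi_++O(1+s^2),\qquad \Gamma\mathcal B=\chi+O\big((1+s^2)e^{\alpha s}\big). \tag{18}$$

Differentiating $\Gamma(s-T)V(s)$ gives

$$\Gamma_eV(T+s_e)=\Gamma(-T)v+\int_0^{T+s_e}\Gamma(s-T)\big[D\mathcal N(w^0(s))-\mathcal B(s-T)\big]V(s)\,ds .$$

By Eqs. (14), (15) and (18), the integrand equals

$$\pm k\,e^{-\alpha s}\,\pi_+D^2\mathcal N(0)\big[e^{s\mathcal A}\Pi\zeta,\;e^{s\mathcal A}v\big]$$

up to $e^{-\alpha T}$ times a power of $T$. The integral is thus a constant plus $O(e^{-\alpha T/2})$.

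Finally, write $\Gamma\mathcal B=\chi+(\Gamma\mathcal B-\chi)$ in Eq. (17), and integrate the $\chi$ term using $\mathcal A^{-1}$. For $v\in\mathcal Y$ this gives

$$\Gamma(-T)v=\ell\big(e^{T\mathcal A}v\big)-\chi\mathcal A^{-1}v+O(e^{-\alpha T/2}), \tag{19}$$

$$\ell=(\Gamma_e+\chi\mathcal A^{-1})\,e^{s_e\mathcal A}+\int_{-\infty}^{s_e}(\Gamma\mathcal B-\chi)\,e^{s\mathcal A}ds .$$

The integral converges by Eq. (18), since $e^{s\mathcal A}$ is unitary on $\mathcal Y$. This proves (ii). ∎

With $a=0$, the theorem establishes Eq. (1) with

$$\gamma=\frac{1}{\alpha\,(1-\omega)}. \tag{20}$$

It does so down to $|p-p_*|=e^{-\alpha S}$ for any $S\ll\epsilon^{-1/6}$. The exponent is the same on both sides of the threshold and for all families (6).

### C. Fine structure of the scaling law

It remains to show that the modulation does not vanish.

**Theorem 3.** *Let $\mu>0$. For all $y_0$ outside a countable set, and then for all thresholds outside a countable set, every exit is regular and $\ell_\pm(\phi_n)\ne0$ for every $n$. Both $W_+$ and $W_-$ do exit if the thresholds are close enough to 1.*

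*Proof.* The functions $Q$, $f_0$ and $f_n$ are analytic in $y$ and nonzero. Hence each integral $\int_{y<y_0}Qf_n\,d^3y$, with $n\ge0$, has only isolated zeros as a function of $y_0$. Exclude all these zeros.

Now $\kappa_\pm=1\pm c_2e^{\alpha s}+O(e^{2\alpha s})$ with $c_2\ne0$. This proves the last assertion. It also shows that the analytic function $\kappa_\pm'$ has isolated zeros.

By Appendix B, the equation linearized about $W$ has a solution

$$V_n(s)=e^{i\Omega_ns}\big[\phi_n+e^{\alpha s}\phi_{n,1}+O(e^{2\alpha s})\big]$$

that is real analytic in $s$. The pairing $\Gamma(s)V_n(s)$ is constant. Evaluating it at $s=-T$ with Eqs. (18) and (19) gives

$$\Gamma_eV_n(s_e)=\ell(\phi_n)+\text{const}\cdot e^{-i\Omega_nT}+o(1).$$

Since $\Omega_n\neq0$, letting $T\to\infty$ shows that $\ell(\phi_n)=\Gamma_eV_n(s_e)$.

By Eq. (16), this vanishes only if $s_e$ is a zero of the analytic function

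$$DI(Q+W(s))\,V_n(s)=e^{i\Omega_ns}\Big[2\int_{y<y_0}Qf_n\,d^3y+O(e^{\alpha s})\Big].$$

That function is not identically zero. It suffices to exclude the countably many values taken by $\kappa_\pm$ at its zeros, for all $n$, and at the zeros of $\kappa_\pm'$. ∎

Low thresholds, like that of Ref. [5], are covered on the dispersing side. At $\mu=0$, one of the branches $Q+W_\pm$ is the time reverse of the solution $Q^-$ of Duyckaerts and Roudenko [11], which is global and scatters. Along it $\kappa\to0$. The construction of $W_\pm$ is continuous in $\mu$. So for small enough $\mu$ this branch reaches any prescribed $\theta_1>0$, locally uniformly in $y_0$.

Now take $v=f_n$. By Eqs. (8) and (9), the envelope of the critical solution oscillates with period

$$\mathcal T_n=\frac{2\pi}{(1-\omega)\,\Omega_n}.$$

Theorems 2 and 3 give the matching law for the lifetime.

**Corollary.** *For $v=f_n$ and generic $y_0$ and thresholds, a regular exit gives*

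$$\tau=-\gamma\ln|p-p_*|+\tau_\pm+A_\pm\cos\Big(\frac{2\pi\gamma}{\mathcal T_n}\ln|p-p_*|+\varphi_\pm\Big)+O\Big(\frac{\Delta+|p-p_*|^{1/2}}{1-\omega}\Big). \tag{21}$$

*Here $\tau_\pm$ and $\varphi_\pm$ are independent of $p$, and $A_\pm=a|\ell_\pm(\phi_n)|/(1-\omega)$ is nonzero for $a\ne0$.*

The error can be much smaller than the modulation. For example, choose $a=\epsilon^{1/3}$ and $S=\epsilon^{-1/15}$, so that $\Delta=2\epsilon^{2/5}$. The error in Eq. (21) is then $O(\epsilon^{1/15}A_\pm)$ throughout

$$\exp\big(-\alpha\,\epsilon^{-1/15}\big)\le|p-p_*|\le\epsilon^{4/5}.$$

The number of cycles in this range tends to infinity as $\epsilon\to0$.

Let $M_0=\sigma^2\|Q\|_{L^2}^2/(3\epsilon)$ be the leading-order mass of the oscillon. Then $q=2GM_0/\epsilon$. With $m$ restored, Eq. (7) reads

$$\frac{2\pi}{\mathcal T_n}=m-\omega-\frac{G^2M_0^2m^3}{2n^2}\,(1+o(1)). \tag{22}$$

The modulations are thus beats between the oscillon and scalar waves bound in its gravitational field.

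### D. General data and the flat case

For general $v$, the spectral theorem writes $F_\pm-C_\pm$ as the Fourier transform of a finite measure. Its atoms lie at eigenfrequencies of $\mathcal A|_{\mathcal Y}$ and produce an absolutely convergent sum of cosines. By Wiener's theorem, the remainder has zero long-time mean square.

At $\mu=0$ there are no atoms. The operators $L_\pm$ have no radial eigenvalue in $(0,1]$ and no threshold resonance [14]. This excludes nonzero eigenvalues of $\mathcal A$ in $i[-1,1]$ [10]. Embedded eigenvalues are excluded in Ref. [15]. These cited results are used only in this paragraph. They give, in flat space,

$$\lim_{T\to\infty}\frac1T\int_0^T|F_\pm-C_\pm|^2\,dT'=0\qquad\text{for every }v .$$

A persistent modulation at first order in $a$ therefore requires gravity. By Theorems 1 and 3, any $0<\mu<\mu_0$ produces one.

## IV. Summary and discussion

We have derived the type I lifetime law for small oscillons from the full spherically symmetric Einstein-scalar equations. We have also derived both modulations reported in Ref. [5]. They come from gravitationally bound modes, whose frequencies form the infinite series (22).

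The approximate agreement of periods noted in Ref. [5] becomes the identity in Eq. (21). The frequency in $\ln|p-p_*|$ is $2\pi\gamma/\mathcal T_n=\Omega_n/\alpha$. It depends on the mode, so the unit frequency used in their fit is not universal. Their quoted values $(\gamma,\mathcal T)=(73,380)$ and $(59,340)$ give $2\pi\gamma/\mathcal T\approx1.2$ and $1.1$, which is consistent with a fit near unity.

The results have three limitations. First, the constants are not explicit, so we do not claim that the couplings simulated in Ref. [5] lie in the proved range. Second, our data start near the critical profile, and we do not treat the earlier collapse of a large bubble. Third, the critical solution is controlled for times up to order $\epsilon^{-13/6}$. We neither prove nor disprove the conjecture of an infinite lifetime, and the radiation found in flat space [4] suggests that it fails.

## Appendix A: Proof of Lemma 1

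**1. Product estimates.** Let $X^l_\rho$ have the Fourier weight $e^{\rho|k|}(1+k^2)^{l/2}$, so that $X_\rho=X^2_\rho$. Let $H^l_\rho$ be the space on the line with the same weight. A radial $f$ lies in $X^l_\rho$ exactly when the odd function $yf(|y|)$ lies in $H^l_\rho$, and the norms are proportional.

Young's inequality gives two facts, uniformly in $\rho\le1$ and for $l=1,2$. The space $H^l_\rho$ is an algebra. A rotation-invariant bilinear operator with bounded Fourier multiplier maps $X^2_\rho\times X^l_\rho$ into $X^l_\rho$.

Define

$$\mathcal Hb(y)=\int_0^1b(\theta y)\,d\theta,\qquad\mathcal H^*b(y)=\int_{|y|}^\infty b(y')\,\frac{dy'}{y'} .$$

The dilation $b\mapsto b(\theta\,\cdot)$ has norm at most $\theta^{-1/2}$ on $H^l_\rho$, so $\|\mathcal H\|\le2$.

If $b$ is even and $b(0)=0$, then $(\mathcal H^*b)'=-\mathcal H(b')$. Hardy's inequality gives $\|\mathcal H^*b\|_{L^2}\le2\|b\|_{L^2}$. Hence $\mathcal H^*$ is bounded on such functions in $H^l_\rho$, for $l=1,2$.

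We have $\mathcal G=\mathcal G_{\rm in}+\mathcal G_{\rm out}$, where

$$\mathcal G_{\rm in}(fg)=\mathcal H(yf\cdot yg),\qquad\mathcal G_{\rm out}(fg)=\mathcal H^*(yf\cdot yg).$$

So the nonlinearity of Eq. (3) is a bounded cubic map on each $X_\rho$, and its derivative at an $H^2$ function is bounded on $H^1$. In particular, Eq. (3) is locally well posed in $X_\rho$, uniformly in $\rho$.

**2. Expansion of the equations.** Let $Z=\Lambda U+iP$ range over a ball in $X^2_\rho$. Since $yU_y=(1-\mathcal H)(yU)_y$, the functions $yU$, $yP$ and $\epsilon yU_y$ are bounded in $H^2_\rho$. The functions $yU_y$ and $\epsilon(yU)_{yy}$ are bounded in $H^1_\rho$.

Equations (2) then show that $\delta$ and $c-1$ are $O(\epsilon^2)$ in $H^2_\rho$. Using $\mathcal H\mathcal G_{\rm out}=\mathcal G$, we also get, in $H^1_\rho$,

$$\delta=\mu\epsilon^2\mathcal G_{\rm out}(P^2)+O(\epsilon^3),\qquad c-1=-\mu\epsilon^2\big[\mathcal G(P^2)+\mathcal G_{\rm in}(U^2)\big]+O(\epsilon^3).$$

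The terms $(\Lambda-1)[(c-1)P]$ and $\epsilon^2\nabla\cdot[(c-1)\nabla U]$ are $O(\epsilon^3)$ in $X^1_\rho$. For the first, use $\Lambda(k)-1\le\epsilon|k|$. For the second, use

$$y\,\nabla\!\cdot[(c-1)\nabla U]=(c-1)(yU)_{yy}+c_y\,yU_y .$$

Therefore

$$Z_t=-i\Lambda Z+\epsilon N_2(Z)+\epsilon^2N_3(Z)+\epsilon^3R(Z),$$

$$N_2=-\tfrac{3i}2\beta U^2,\qquad N_3=-\tfrac i2\beta^2U^3+i\mu\,\mathcal G_{\rm out}(P^2)U-\mu\big[\mathcal G(P^2)+\mathcal G_{\rm in}(U^2)\big]P .$$

The remainder $R$ is holomorphic and uniformly bounded from balls in $X^2_\rho$ into $X^1_\rho$.

**3. Removal of the quadratic term.** We use Shatah's normal form [12]. Put $Y=Z+\epsilon B(Z)$, with $B$ quadratic and

$$DB(Z)(-i\Lambda Z)+i\Lambda B(Z)=-N_2(Z).$$

The multipliers of $B$ are constants divided by

$$\Lambda(k)\Lambda(k')\big[\Lambda(k+k')\pm\Lambda(k)\pm\Lambda(k')\big],$$

with independent signs. This expression has modulus at least $1/2$. Indeed, $|\Lambda(k+k')-\Lambda(k')|\le\epsilon|k|$ and $\Lambda(k)-\epsilon|k|\ge1/(2\Lambda(k))$, and the same holds with $k$ and $k'$ exchanged.

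The multipliers are thus bounded, and they differ from their values at zero by $O(\epsilon|k|+\epsilon|k'|)$. The change of variable is biholomorphic on balls of $X_\rho$ for small $\epsilon$. It gives

$$Y_t=-i\Lambda Y+\epsilon^2\tilde N(Y)+\epsilon^3\tilde R(Y),\qquad\tilde N=N_3+DB\,N_2 .$$

Here $\tilde N$ is a bounded cubic map on $X_\rho$, and $\tilde R$ has the same properties as $R$. For $\tilde\psi=e^{i\omega t}Y$, we obtain

$$\tilde\psi_s=-i(K_\epsilon+1)\tilde\psi+2e^{i\omega t}\tilde N(e^{-i\omega t}\tilde\psi)+2\epsilon\,e^{i\omega t}\tilde R, \tag{A1}$$

where $K_\epsilon=2(\Lambda-1)/\epsilon^2$.

**4. Existence.** We use Nishida's theorem [13] in the following form. Let $X^\theta$, $0\le\theta\le1$, be a decreasing scale of Banach spaces. Suppose a vector field, continuous in time, maps the unit ball of $X^\theta$ into $X^{\theta'}$ for all $\theta'<\theta$, with bound and Lipschitz constant at most $C/(\theta-\theta')$. Then the solution starting at zero exists uniquely in that ball of $X^\theta$ for a time $b(1-\theta)$, where $b$ depends only on $C$. It is a uniform limit of successive approximations, and so is holomorphic in holomorphic parameters.

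Remove the linear term of Eq. (A1) by its isometric flow, and subtract the initial value. Take $X^\theta=X_{\rho-\nu+\theta\nu}$. Recovering one derivative costs a factor $C/[\nu(\theta-\theta')]$. Only $\epsilon\tilde R$ needs this, and $\epsilon/\nu\le1$. The hypotheses thus hold uniformly.

We get a solution bounded in $X_{\rho-\nu/2}$ for a fixed time $h$. Its norm in $X^{2+l}_{\rho-\nu}$ is $O(\nu^{-l})$.

**5. Averaging.** We work in $X_{\rho-\nu}$ and make three changes in Eq. (A1).

- Replacing $K_\epsilon$ by $-\nabla^2$ costs $O(\epsilon^2\nu^{-4})$, since $|K_\epsilon(k)-k^2|\le\epsilon^2k^4/4$.
- Dropping $\tilde R$ costs $O(\epsilon/\nu)$.
- Freezing the $\epsilon$-dependent multipliers of $\tilde N$ at zero costs $O(\epsilon/\nu)$.

Each error is $O(\epsilon^{2/3})$.

The remaining cubic terms either do not oscillate or carry a factor $e^{\pm2i\omega t}$ or $e^{4i\omega t}$. In Duhamel's formula, one integration by parts bounds the oscillating terms by $O(\epsilon^2\nu^{-2})$.

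With frozen multipliers, $U=(Y+\bar Y)/2$, $P=(Y-\bar Y)/(2i)$ and

$$B=\tfrac32\beta\big(-\tfrac14Y^2+\tfrac12|Y|^2+\tfrac1{12}\bar Y^2\big).$$

The nonoscillating local part of $\tilde N$ is

$$i\big(\tfrac{15}{16}-\tfrac3{16}\big)\beta^2|Y|^2Y=\tfrac i2|Y|^2Y .$$

The nonoscillating parts of the two gravitational terms are

$$i\mu\big[\tfrac14\mathcal G_{\rm out}(|Y|^2)Y-\tfrac18\mathcal G_{\rm out}(Y^2)\bar Y\big],\qquad i\mu\big[\tfrac14(\mathcal G+\mathcal G_{\rm in})(|Y|^2)Y+\tfrac18\mathcal G_{\rm out}(Y^2)\bar Y\big].$$

Their sum is $\tfrac i2\mu\,\mathcal G(|Y|^2)Y$.

Thus $\tilde\psi$ satisfies the integral form of Eq. (3) up to $O(\epsilon^{2/3})$. Gronwall's inequality and $\psi-\tilde\psi=O(\epsilon)$ complete the proof. ∎

## Appendix B: Proof of Lemma 2

**Condition (H).** At $\mu=0$, let $Q$ be the ground state of the cubic equation. Then $L_+$ has one negative eigenvalue and no radial kernel [16]. The identity $L_+(Q+yQ_y)=-2Q$ gives $\langle L_+^{-1}Q,Q\rangle=\|Q\|^2_{L^2}/4>0$.

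The implicit function theorem continues $Q$ to small $\mu$. The operators $L_\pm$ change by small bounded terms, so (H) persists. The lowest eigenvalue of $L_-$ remains simple and equal to zero, with eigenfunction $Q$, so $Q>0$.

For any positive profile, $L_-\ge0$ has kernel $\mathbb RQ$. Since its potential vanishes at infinity, $Q\le Ce^{-3y/4}$.

**(a)** The $L_+$-orthogonal complement of $L_+^{-1}Q$ is $Q^\perp$. By (H), this complement contains a negative direction of $L_+$. As in Ref. [17], the quotient

$$\frac{\langle L_+f,f\rangle}{\langle L_-^{-1}f,f\rangle}$$

then attains a negative minimum $-\alpha^2$ on $Q^\perp$, because $L_+$ is a relatively compact perturbation of $1-\nabla^2$. Let $f_0$ be a minimizer and put $g_0=-L_+f_0/\alpha$. Then $L_-g_0=\alpha f_0$, which gives $\xi_\pm$. We also have $\mathcal A(iQ)=0$ and $\mathcal AL_+^{-1}Q=-iQ$.

The symplectic form $\varpi(v,v')=\langle v_1,v_2'\rangle-\langle v_2,v_1'\rangle$ is nondegenerate on the span of these four vectors. Let $\mathcal Y$ be the symplectic complement. Since $E(v,v')=\varpi(\mathcal Av,v')$, the splitting is invariant and $E$-orthogonal.

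The form $E$ has signature $(1,1)$ on the span of $\xi_\pm$, and its kernel is $\mathbb R\,iQ$. This accounts for its only negative direction and its only null direction. So $E>0$ on $\mathcal Y$. It is coercive there, because it is a compact perturbation of the squared $H^1$ norm.

Stone's theorem now gives skew-adjointness. The bounded form $\varpi$ represents $\mathcal A^{-1}$ on $\mathcal Y$.

**(b)** Each listed function, or its pair of components, solves an equation $u=(1-\nabla^2)^{-1}\mathcal P(u)$. Here $\mathcal P$ is a polynomial map, uniformly bounded on balls of $X_\rho$ for small $\rho$. We treat $Q$ first and then the linear equations.

Fix the part of $u$ with $|k|\le R$. For large $R$, the equation for the remaining part is a contraction on the unit ball of both $H^2$ and $X_{1/R}$, with constant $O(R^{-2})$. By uniqueness, $u\in X_{1/R}$. For the linear equations, $R$ is uniform over bounded eigenvalues.

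The group $e^{s\mathcal A}$ is bounded on $\mathcal Y$ in $H^1$. Commuting with $\mathcal A$ gives boundedness in $H^3$, and interpolation gives it in $H^2$. In $X_{1/R}$ the group grows at most like $e^{C|s|}$. Interpolation between these weighted spaces gives

$$\|e^{s\mathcal A}|_{\mathcal Y}\|_\rho\le Ce^{C\rho|s|}.$$

The flow on the four-dimensional part is explicit, and Eq. (4) follows. We choose $\rho_*$ so that $C\rho_*<\alpha/2$.

**(c)** Put $W=\sum_{j\ge1}x^jW_j$, with $x=\pm e^{\alpha s}$ and $W_1=\xi_+$. For $j\ge2$, we must solve $(j\alpha-\mathcal A)W_j=[\mathcal N(W)]_j$. By (b), these resolvents are uniformly bounded in $X_{\rho_*}$. For small $x_0$, the problem is a contraction in the norm $\sum_jx_0^j\|W_j\|_{\rho_*}$.

The same argument constructs $V_n=e^{i\Omega_ns}\sum_{j\ge0}e^{j\alpha s}\phi_{n,j}$, using the resolvents at $j\alpha+i\Omega_n$ for $j\ge1$.

Both series are holomorphic in $s$ when $\mathrm{Re}\,s$ is very negative. Their later values are obtained by applying the flow of Eq. (3), or its derivative, for a fixed time. That flow is holomorphic in the data, so $W$ and $V_n$ remain real analytic in $s$.

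Finally, suppose the $H^2$ norm of $Q+W$ stays below $K'$ up to a given time. A datum that lies in some $X_\rho$ and obeys this bound has norm below $2K'$ in $X_{\rho'}$ for small $\rho'>0$. It can then be continued in $X_{\rho'}$ for a time depending only on $K'$. Finitely many such steps give the stated bound. ∎
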